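\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\tH}{\widetilde H}
\newcommand{\fn}[1]{\|#1\|_F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof for the non-backtracking ESD of $G(n,p)$]{A short proof of the limiting spectral distribution for the non-backtracking matrix of an Erd\H os-R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Wood showed that, when $np/\log n\to\infty$, replacing the degrees of $G(n,p)$ by their mean does not affect the limiting distribution of its non-backtracking spectrum. This note gives a short proof by elementary linear algebra. After rescaling, the averaged matrix plus its inverse is Hermitian, and this allows one Schur triangularization to take the place of the replacement principle and of all singular value estimates. By first pruning the leaves of the graph, we also weaken the hypothesis to $np\to\infty$.
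\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple graph on $\{1,\dots,n\}$ with adjacency matrix $A$ and degree matrix $D=\diag(d_1,\dots,d_n)$. Its non-backtracking matrix $B$ is indexed by the directed edges, with $B_{i\to j,\,k\to l}=1$ if $j=k$ and $i\ne l$, and with all other entries zero. By the Ihara-Bass formula \cite{Has89,Bas92}, the eigenvalues of $B$ agree, up to the multiplicities of $\pm1$, with those of
\[
H=\begin{pmatrix}A&I-D\\ I&0\end{pmatrix}.
\]
We take $G$ to be the Erd\H os-R\'enyi graph $G(n,p)$ with $p=p(n)$. Write $d=(n-1)p$ for the mean degree, and let $\alpha=d-1$. Wang and Wood \cite{WW23} introduced the partly averaged matrix
\[
H_0=\begin{pmatrix}A&-\alpha I\\ I&0\end{pmatrix},
\]
whose eigenvalues are the roots of $z^2-\lambda z+\alpha$ as $\lambda$ runs over the eigenvalues of $A$. The semicircle law for $A$ therefore describes the spectrum of $H_0$ (see \cite[Proposition 1.2]{WW23}). The difficulty lies in passing to $H$, since a tiny perturbation can move the whole spectrum of a non-normal matrix.

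\begin{question}
Why does the eigenvalue distribution of $H_0$ survive the perturbation to $H$, and how sparse may the graph be?
\end{question}

Wang and Wood proved that it survives when $np/\log n\to\infty$. They use the replacement principle of Tao and Vu \cite{TV10} to reduce the problem to log-determinants. They then compute all singular values of the shifts of a rescaled $H_0$, and bound these from below by a three-case calculus argument. In the same range of degrees, Coste and Zhu \cite{CZ21} described the spectrum for the stochastic block model and proved a Bauer-Fike theorem for quadratic eigenvalue problems, and Khorunzhiy \cite{Kho21} found eigenvalue-free regions. For bounded mean degree, the largest eigenvalues are studied in \cite{BLM18,McK26}.

The proof given here rests on the fact that $H_0+\alpha H_0^{-1}$ is Hermitian. In a suitable basis $H+\alpha H^{-1}$ is then both triangular and nearly Hermitian, so it is nearly diagonal, and the two eigenvalue distributions can be compared by taking traces. The tools are Schur triangularization, the spectral theorem, the Cauchy-Schwarz inequality and a Chernoff bound. No logarithmic potentials, resolvent bounds or results on the spectrum of $A$ are needed.

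Several ingredients have appeared elsewhere. The matrix $H_0$ and its rescaling are taken from \cite{WW23}. Coste and Zhu \cite{CZ21} compare $H^{-1}$ with $H_0^{-1}$ in order to locate isolated eigenvalues, and the scalar map $z\mapsto z+1/z$ is central in \cite{Kho21}. Triangularizing a nearly Hermitian matrix is the device behind Kahan's perturbation bounds \cite{Kah75}.

\subsection{Results}

Our main purpose is to prove the following theorem. It is \cite[Theorem 1.4]{WW23}, without the assumption $p\le p_0<1$ made there.

\begin{thm}[Wang and Wood]\label{t:bulk}
If $np/\log n\to\infty$, then $\mu_{H/\sqrt\alpha}-\mu_{H_0/\sqrt\alpha}\to0$ almost surely.
\end{thm}

With one additional step, the argument covers every diverging mean degree.

\begin{thm}\label{t:sparse}
The conclusion of Theorem~\ref{t:bulk} holds whenever $np\to\infty$.
\end{thm}

Theorem~\ref{t:sparse} appears to be new. It shows that the threshold $\log n$, described as optimal in \cite[Remark 1.5]{WW23}, plays no role for the bulk distribution. The conclusion fails when $np$ tends to a constant $c>1$ (Remark~\ref{r:sharp}).

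Wang and Wood also have a theorem on individual eigenvalues, \cite[Theorem 1.6]{WW23}, where the constant $10$ below is $40$. For completeness we include a short proof, which is a small variation on an argument of Coste and Zhu.

\begin{thm}[Wang and Wood]\label{t:outliers}
Fix $\varepsilon>0$ and $p_0<1$, and suppose that $n^{-1/6}\log^{2/3+\varepsilon}n\le p\le p_0$. With probability $1-o(1)$, every eigenvalue of $H/\sqrt\alpha$ lies within $10\sqrt{\log n/(np^2)}$ of the spectrum of $H_0/\sqrt\alpha$.
\end{thm}

\subsection{Outline}
Section~\ref{s:inverse} records the inverses of the two matrices, and Section~\ref{s:bulk} completes the proof of Theorem~\ref{t:bulk}. That proof uses nothing from Sections~\ref{s:sparse} and~\ref{s:outliers}, which treat Theorems~\ref{t:sparse} and~\ref{t:outliers}.

\subsection{Background definitions}
If $M$ is an $m\times m$ matrix with eigenvalues $z_1,\dots,z_m$, its empirical spectral measure is $\mu_M=\frac1m\sum_j\delta_{z_j}$, and we write $\mu_M(f)=\frac1m\sum_jf(z_j)$. For matrices depending on $n$, the statement $\mu_M-\mu_{M_0}\to0$ means that $\mu_M(f)-\mu_{M_0}(f)\to0$ for every bounded continuous function $f$ on $\C$. Our almost sure statements come from the Borel-Cantelli lemma, so they hold for any coupling of the graphs. We always assume that $n$ is large.

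We write $\|\cdot\|$ for the Euclidean and operator norms and $\fn{M}=(\tr MM^*)^{1/2}$ for the Frobenius norm, so that $|\tr(MM')|\le\fn M\fn{M'}$. For a normal matrix $N$, the matrix $g(N)$ is defined by the spectral theorem.

\section{The inverses of $H$ and $H_0$}\label{s:inverse}

Set $X=A/\sqrt\alpha$ and $Q=(D-I)/\alpha$. Conjugation by $\diag(\sqrt\alpha I,I)$ shows that $H/\sqrt\alpha$ and $H_0/\sqrt\alpha$ are similar to
\[
\tH=\begin{pmatrix}X&-Q\\ I&0\end{pmatrix}
\qquad\text{and}\qquad
\tH_0=\begin{pmatrix}X&-I\\ I&0\end{pmatrix},
\]
and we work with these from now on. The matrix $\tH_0$ is always invertible, and $\tH$ is invertible if no vertex has degree one. The inverses are
\[
\tH^{-1}=\begin{pmatrix}0&I\\ -Q^{-1}&Q^{-1}X\end{pmatrix}
\qquad\text{and}\qquad
\tH_0^{-1}=\begin{pmatrix}0&I\\ -I&X\end{pmatrix}.
\]
In particular,
\begin{equation}\label{e:herm}
\tH_0+\tH_0^{-1}=\begin{pmatrix}X&0\\0&X\end{pmatrix}\quad\text{is Hermitian.}
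\end{equation}
Row $i$ of $X$ has squared length $d_i/\alpha$, so summing over rows gives
\begin{equation}\label{e:size}
\fn{\tH_0}^2=\fn{\tH_0^{-1}}^2=2n+\sum_i\frac{d_i}\alpha
\end{equation}
and
\begin{equation}\label{e:diff}
\fn{\tH-\tH_0}^2=\sum_i\Big(\frac{d_i-d}{\alpha}\Big)^2,
\qquad
\fn{\tH^{-1}-\tH_0^{-1}}^2=\sum_i\Big(\frac{d_i-d}{d_i-1}\Big)^2\Big(1+\frac{d_i}\alpha\Big).
\end{equation}

\section{The bulk distribution: proving Theorem~\ref{t:bulk}}\label{s:bulk}

The theorem will follow at once from a deterministic statement.

\begin{pro}\label{p:compare}
Let $M$ and $M_0$ be invertible $m\times m$ matrices, with $M$, $M_0$ and $m$ depending on $n$. Suppose that $W=M_0+M_0^{-1}$ is Hermitian and that
\[
\fn{M_0}+\fn{M_0^{-1}}=O(\sqrt m),\qquad
\eta:=\fn{M-M_0}+\fn{M^{-1}-M_0^{-1}}=o(\sqrt m).
\]
Then $\mu_M-\mu_{M_0}\to0$.
\end{pro}

\begin{proof}
\emph{Step 1: triangularize.} Work in an orthonormal basis $u_1,\dots,u_m$ in which $M$ is upper triangular, with diagonal entries $z_j$. Then $M+M^{-1}$ is upper triangular with diagonal entries $w_j=z_j+1/z_j$. Let $N=\diag(w_1,\dots,w_m)$ in this basis. On and below the diagonal, $W-N$ agrees with $W-(M+M^{-1})$, whose Frobenius norm is at most $\eta$. Since $W$ is Hermitian, the entries of $W-N$ above the diagonal are the conjugates of those below it. Hence $\fn{W-N}\le\sqrt2\,\eta$.

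If $g:\C\to\C$ is $L$-Lipschitz, expanding $u_j$ in an orthonormal eigenbasis of $W$ gives the standard bound $\|g(W)u_j-g(w_j)u_j\|\le L\|Wu_j-w_ju_j\|$. Squaring and summing over $j$ yields
\begin{equation}\label{e:lip}
\fn{g(W)-g(N)}\le L\fn{W-N}=o(\sqrt m).
\end{equation}

\emph{Step 2: take traces.} Consider a test function of the form
\begin{equation}\label{e:ab}
f(z)=a(z+1/z)+z\,b(z+1/z)\qquad(z\neq0),
\end{equation}
with $a$ and $b$ bounded and Lipschitz. As $N$ is diagonal, $m\,\mu_M(f)=\tr\big(a(N)+b(N)M\big)$. In the special case $M=M_0$ we have $\eta=0$ and $N=W$, so also $m\,\mu_{M_0}(f)=\tr\big(a(W)+b(W)M_0\big)$. The difference of these two traces is
\[
\tr\big(a(N)-a(W)\big)+\tr\big((b(N)-b(W))M_0\big)+\tr\big(b(N)(M-M_0)\big).
\]
The matrices $I$, $M_0$ and $b(N)$ have Frobenius norm $O(\sqrt m)$. By Cauchy-Schwarz, \eqref{e:lip} and $\fn{M-M_0}=o(\sqrt m)$, each term is $o(m)$. Thus
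\begin{equation}\label{e:goal}
\mu_M(f)-\mu_{M_0}(f)\to0.
\end{equation}

\emph{Step 3: these test functions suffice.} Let $f$ be smooth, compactly supported in $\C\setminus\{0\}$, and constant near each of $1$ and $-1$. For $w\ne\pm2$, the equation $z+1/z=w$ has two distinct roots, which are locally smooth in $w$. Requiring $a(w)+z\,b(w)=f(z)$ at both roots therefore defines smooth functions $a,b$ on $\C\setminus\{\pm2\}$. For $w$ near $\pm2$, both roots are near $\pm1$, so $a(w)=f(\pm1)$ and $b(w)=0$. For $|w|$ large, both roots lie outside the support of $f$, so $a(w)=b(w)=0$. Hence $a$ and $b$ extend to smooth, compactly supported functions on $\C$, and $f$ has the form \eqref{e:ab}. By uniform approximation, \eqref{e:goal} holds for every continuous $f$ with compact support in $\C\setminus\{0\}$.

Finally, $\mu_{M_0}(|z+1/z|^2)=\fn W^2/m\le C$ for a constant $C$. Given $R>0$, choose a continuous $0\le\varphi\le1$, compactly supported in $\C\setminus\{0\}$, that equals $1$ on the compact set $\{|z+1/z|\le R\}$. Then $\mu_{M_0}(1-\varphi)\le C/R^2$, and \eqref{e:goal} for $\varphi$ gives $\mu_M(1-\varphi)\le C/R^2+o(1)$. For bounded continuous $f$, applying \eqref{e:goal} to $f\varphi$ now gives
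\[
\limsup_{n\to\infty}|\mu_M(f)-\mu_{M_0}(f)|\le 2CR^{-2}\sup|f|.
\]
Let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bulk}}
A binomial random variable $\xi$ with mean at most $d$ satisfies
\begin{equation}\label{e:mgf}
\E\,e^{\theta(\xi-\E\xi)}\le e^{d(e^\theta-1-\theta)}\le e^{d\theta^2}\qquad(-1\le\theta\le1).
\end{equation}
With $\theta=\pm2\sqrt{(\log n)/d}$, Markov's inequality gives $\Pr(|d_i-d|\ge4\sqrt{d\log n})\le2n^{-4}$. By the union bound and the Borel-Cantelli lemma, almost surely, for all large $n$,
\begin{equation}\label{e:degrees}
\max_i|d_i-d|\le4\sqrt{d\log n}=o(d).
\end{equation}
Then no degree equals one, the quantity in \eqref{e:size} is $O(n)$, and both sums in \eqref{e:diff} are $o(n)$. In view of \eqref{e:herm}, Proposition~\ref{p:compare} applies with $M=\tH$, $M_0=\tH_0$ and $m=2n$. \qed

\section{Sparser graphs: proving Theorem~\ref{t:sparse}}\label{s:sparse}

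When we know only that $d\to\infty$, the bound \eqref{e:degrees} may fail and the graph may have leaves. Since \eqref{e:diff} involves only sums over vertices, the following substitute for \eqref{e:degrees} is enough.

\begin{lem}\label{l:degrees}
Suppose that $d\to\infty$, and let $s=\#\{i:d_i\le d/2\}$. Almost surely,
\[
\sum_i(d_i-d)^2=O(nd),\qquad \sum_id_i=O(nd),\qquad s=O(n/d^3).
\]
\end{lem}

\begin{proof}
By the inequalities of H\"older and Markov, it suffices to show that $\sum_i(d_i-d)^6=O(nd^3)$. Write $d_i=d_i^++d_i^-$, counting separately the neighbors larger and smaller than $i$. For a fixed sign, the variables $Y_i=(d_i^\pm-\E d_i^\pm)^6/d^3$ are independent. Their fourth moments are bounded by an absolute constant, by \eqref{e:mgf} with $\theta=\pm d^{-1/2}$. Hence $\E\big(\sum_i(Y_i-\E Y_i)\big)^4=O(n^2)$, and $\Pr\big(\sum_i(Y_i-\E Y_i)\ge n\big)=O(n^{-2})$. So $\sum_iY_i=O(n)$ almost surely for both signs, and we conclude with $(x+y)^6\le32(x^6+y^6)$.
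\end{proof}

To handle the leaves, we use the familiar fact that dangling trees contribute only zeros to the non-backtracking spectrum (see, for example, \cite{KMM13}). As long as there is a vertex of degree one, delete its edge but keep the vertex. Let $G'$ be the final graph, let $d_i'\ne1$ be its degrees, and let $k$ be the number of deleted edges. Define $\tH'$ and $\tH_0'$ from $G'$ as in Section~\ref{s:inverse}, with the same $\alpha$, and put $S=\{i:d_i'\le d/4\}$.

\begin{lem}\label{l:prune}
The spectra of $\tH$ and $\tH'$ differ in at most $2k$ eigenvalues, counted with multiplicity. If $d\ge16$, then $k\le|S|\le2s$.
\end{lem}

\begin{proof}
The characteristic polynomial of $H$ is $P_G(z)=\det(z^2I-zA+D-I)$. Suppose that $u$ is a leaf with neighbor $v$, and let $z\ne0$. Eliminating row and column $u$ with the pivot $z^2$ lowers the $(v,v)$ entry by one and changes nothing else. Thus $P_G=z^2P_{G-u}$. The graph in which $u$ is kept as an isolated vertex has polynomial $(z^2-1)P_{G-u}$. So each deletion changes two eigenvalues.

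Each deletion also isolates a new vertex, whence $k\le|S|$. At least $|S|-s$ vertices lose $d/4$ or more edges, so $(|S|-s)d/4\le2k\le2|S|$. For $d\ge16$ this forces $|S|\le2s$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sparse}}
Work on the almost sure event of Lemma~\ref{l:degrees}. Lemma~\ref{l:prune} gives $k\le|S|=O(n/d^3)$, and hence $\mu_{\tH}-\mu_{\tH'}\to0$. Since $0\le d_i'\le d_i$, we have $(d_i'-d)^2\le(d_i-d)^2+2d(d_i-d_i')$, so
\[
\sum_i(d_i'-d)^2\le\sum_i(d_i-d)^2+4dk=O(nd).
\]
Now apply \eqref{e:diff} to $G'$. In either sum, a vertex $i\in S$ contributes $O(d^2)$, because $|d_i'-1|\ge1$. A vertex $i\notin S$ contributes $O((d_i'-d)^2/d^2)$. Therefore
\[
\fn{\tH'-\tH_0'}^2+\fn{(\tH')^{-1}-(\tH_0')^{-1}}^2=O(d^2|S|+n/d)=o(n).
\]
Moreover, $\fn{\tH_0'-\tH_0}^2=\fn{(\tH_0')^{-1}-\tH_0^{-1}}^2=2k/\alpha=o(n)$, and the quantity in \eqref{e:size} is $O(n)$. By the triangle inequality, Proposition~\ref{p:compare} applies with $M=\tH'$ and $M_0=\tH_0$. It gives $\mu_{\tH'}-\mu_{\tH_0}\to0$, which finishes the proof. \qed

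\begin{rem}\label{r:sharp}
Suppose that $np\to c\in(1,\infty)$. The expected number of isolated edges is then of order $n$, and each gives $H$ two zero eigenvalues. So $\E\,\mu_{\tH}(\{0\})$ is bounded away from zero. On the other hand, $\E\,\mu_{\tH_0}(|z+1/z|^2)=d/\alpha$ is bounded, by \eqref{e:herm}. Testing against a narrow bump function at the origin shows that $\mu_{\tH}-\mu_{\tH_0}$ does not tend to zero, even in probability.
\end{rem}

\section{Individual eigenvalues: proving Theorem~\ref{t:outliers}}\label{s:outliers}

We follow the proof of the quadratic Bauer-Fike theorem in \cite{CZ21}, keeping track of the gap between the two roots. As in \cite{WW23}, the gap comes from Vu's bound on the spectral norm, which we need in the following form.

\begin{thm}[Vu \cite{Vu07}]\label{t:vu}
If $p\le p_0<1$ and $np/\log^4n\to\infty$, then with probability $1-o(1)$,
\[
\|A-\E A\|\le2\sqrt{np(1-p)}+O(n^{1/4}\log n).
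\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:outliers}]
With probability $1-o(1)$, both \eqref{e:degrees} and the bound of Theorem~\ref{t:vu} hold, and we assume that they do. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $X$. The eigenvalues of $\E A$ are $d,-p,\dots,-p$, and the lower bound on $p$ makes both $n^{1/4}\log n/\sqrt{np}$ and $1/(np)$ of size $o(p)$. By Weyl's inequality, $\lambda_1\to\infty$ and $\max_{i\ge2}|\lambda_i|\le2\sqrt{1-p}+o(p)$. In particular, $|\lambda_i^2-4|\ge p$ for all $i$.

An eigenvector of $\tH$ with eigenvalue $z$ has the form $(zv,v)$, where $v\ne0$ and
\[
(z^2I-zX+I)v=(I-Q)v.
\]
Expanding $v$ in an orthonormal eigenbasis of $X$, we find an $i$ with $|z^2-\lambda_iz+1|\le\|I-Q\|$. The left side equals $|z-\zeta|\,|z-\zeta'|$, where $\zeta$ and $\zeta'$ are eigenvalues of $\tH_0$ with $|\zeta-\zeta'|=|\lambda_i^2-4|^{1/2}\ge\sqrt p$. One of the two factors is at least $\sqrt p/2$. By \eqref{e:degrees}, the other is at most
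\[
\frac{2\|I-Q\|}{\sqrt p}\le\frac{8\sqrt{d\log n}}{\alpha\sqrt p}\le10\sqrt{\frac{\log n}{np^2}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{KMM+13}

\bibitem[Bas92]{Bas92}
Hyman Bass.
\newblock The Ihara-Selberg zeta function of a tree lattice.
\newblock {\em Internat. J. Math.}, 3(6):717--797, 1992.

\bibitem[BLM18]{BLM18}
Charles Bordenave, Marc Lelarge, and Laurent Massouli\'e.
\newblock Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs.
\newblock {\em Ann. Probab.}, 46(1):1--71, 2018.

\bibitem[CZ21]{CZ21}
Simon Coste and Yizhe Zhu.
\newblock Eigenvalues of the non-backtracking operator detached from the bulk.
\newblock {\em Random Matrices Theory Appl.}, 10(3):2150028, 2021.

\bibitem[Has89]{Has89}
Ki-ichiro Hashimoto.
\newblock Zeta functions of finite graphs and representations of $p$-adic groups.
\newblock {\em Adv. Stud. Pure Math.}, 15:211--280, 1989.

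\bibitem[Kah75]{Kah75}
William Kahan.
\newblock Spectra of nearly Hermitian matrices.
\newblock {\em Proc. Amer. Math. Soc.}, 48:11--17, 1975.

\bibitem[Kho21]{Kho21}
Oleksiy Khorunzhiy.
\newblock Asymptotic absence of poles of Ihara zeta function of large Erd\H os-R\'enyi random graphs.
\newblock arXiv:2101.03338, 2021.

\bibitem[KMM+13]{KMM13}
Florent Krzakala, Cristopher Moore, Elchanan Mossel, Joe Neeman, Allan Sly, Lenka Zdeborov\'a, and Pan Zhang.
\newblock Spectral redemption in clustering sparse networks.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 110(52):20935--20940, 2013.

\bibitem[McK26]{McK26}
Theo McKenzie.
\newblock An Alon-Boppana bound for the non-backtracking operator.
\newblock arXiv:2609.17529, 2026.

\bibitem[TV10]{TV10}
Terence Tao and Van Vu.
\newblock Random matrices: universality of ESDs and the circular law.
\newblock {\em Ann. Probab.}, 38(5):2023--2065, 2010.
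\newblock With an appendix by Manjunath Krishnapur.

\bibitem[Vu07]{Vu07}
Van Vu.
\newblock Spectral norm of random matrices.
\newblock {\em Combinatorica}, 27(6):721--736, 2007.

\bibitem[WW23]{WW23}
Ke Wang and Philip Matchett Wood.
\newblock Limiting empirical spectral distribution for the non-backtracking matrix of an Erd\H os-R\'enyi random graph.
\newblock {\em Combin. Probab. Comput.}, 32(6):956--973, 2023.
\newblock arXiv:1710.11015.

\end{thebibliography}

\end{document}
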